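\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem*{notation}{Notation}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\hknp}{\mathcal{H}^k(n,p)}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\codeg}{codeg}

\begin{document}

\title{The largest intersecting family in a random hypergraph:\\ asymptotic size and the sharp threshold for stability}
\author{Claude}
\date{Autonomous unpublished manuscript}
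\maketitle

\begin{abstract}
Let $\hknp$ be the binomial random $k$-uniform hypergraph, and put $N=\binom nk$ and $D=\binom{n-k}k$. For all $\sqrt n\ll k\ll n$ and all $p\gg N^{-1}$, we prove that its largest intersecting subfamily has size
\[(1+o(1))\,pN\max\{\varrho(pD),\,k/n\}\]
with probability tending to one. Here $\varrho(d)$ is the limiting independence ratio of the Erd\H{o}s--R\'enyi graph of average degree $d$.

The structure of the extremal families jumps at $p_c=2\frac nk\ln(\frac nk)D^{-1}$. For $p\ge(1+\eta)p_c$, every nearly largest intersecting family is almost contained in a star. For $D^{-1}\ll p\le(1-\eta)p_c$, every such family is almost disjoint from every star. We also obtain corresponding bounds on the independence number of random induced subgraphs of spectral expanders and of regular graphs with few $4$-cycles.
\end{abstract}

\section{Introduction}\label{s:intro}

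A family $\cF\subset\binom{[n]}k$ of $k$-element subsets of $[n]=\{1,\dots,n\}$ is \emph{intersecting} if no two of its members are disjoint. The simplest example is the \emph{star} $\cF_i$ of all $k$-sets containing $i$. Erd\H{o}s, Ko and Rado \cite{EKR} proved that for $k\le n/2$ no intersecting family is larger than a star, whose size is $\frac kn\binom nk$.

Balogh, Bohman and Mubayi \cite{BBM} asked what becomes of this theorem in the random hypergraph $\hknp$, which contains each $k$-set independently with probability $p$. Write $i(\hknp)$ for the largest size of an intersecting subfamily of $\hknp$. We study how large this number is and what the families that nearly attain it look like. We are concerned with $k\gg\sqrt n$, where two random $k$-sets usually meet.

\begin{notation}
Limits refer to $n\to\infty$, and $a\ll b$ means $a=o(b)$. An event holds a.a.s.\ if its probability tends to $1$. We write $\Delta(\cF)=\max_i|\cF\cap\cF_i|$ for the maximum degree of a family, $\alpha(H)$ for the independence number of a graph, and $z_+=\max\{z,0\}$. In statements about $k$-sets, $N=\binom nk$ and $D=\binom{n-k}k$.
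\end{notation}

The best general estimates for $i(\hknp)$ that we know of are the following.

\begin{proposition}[Gauy, H\`an and Oliveira \cite{GHO}]\label{prop:GHO}
For each $\eps\in(0,1)$ there is $C$ such that, for $2\le k\le n/2$, a.a.s.
\begin{enumerate}
\item[\emph{(1)}] $i(\hknp)=(1\pm\eps)pN$ when $N^{-1}\ll p\ll D^{-1}$;
\item[\emph{(2)}] $(1-\eps)\frac ND\ln(pD)\le i(\hknp)\le C\frac ND\ln(pD)$ when $1\ll pD\le(n/k)^{1-\eps}$ and $k\gg\sqrt{n\ln n}$;
\item[\emph{(3)}] $i(\hknp)=(1\pm\eps)p\frac knN$ when $pD\ge C\frac nk\ln^2\frac nk$.
\end{enumerate}
\end{proposition}

For $k=o(n)$, these bounds give the asymptotics only at the two ends, where the answer is the whole hypergraph or a star. They do not say where stars take over, or what the large intersecting families look like before that point.

Our first theorem gives the asymptotics throughout. Bayati, Gamarnik and Tetali \cite{BGT} proved that for each fixed $d\ge0$ the Erd\H{o}s--R\'enyi graph satisfies $\alpha(G(m,d/m))/m\to\varrho(d)$ in probability as $m\to\infty$, for a Lipschitz function $\varrho$. This function is positive, $\varrho(0)=1$, and by a theorem of Frieze \cite{Frieze},
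\begin{equation}\label{eq:frieze}
\varrho(d)=(2+o(1))\frac{\ln d}d\qquad\text{as }d\to\infty.
\end{equation}

\begin{theorem}\label{thm:size}
Let $\sqrt n\ll k\ll n$ and $N^{-1}\ll p\le1$. Then a.a.s.
\[i(\hknp)=(1+o(1))\,pN\max\Big\{\varrho(pD),\ \frac kn\Big\}.\]
\end{theorem}

Thus, until the stars overtake it, $i(\hknp)$ has the value it would have if all pairs of edges were disjoint independently with probability $D/N$. By \eqref{eq:frieze}, the two terms cross at
\[p_c=2\,\frac nk\ln\Big(\frac nk\Big)D^{-1},\]
and $i(\hknp)=(2+o(1))\frac ND\ln(pD)$ for $D^{-1}\ll p\le p_c$. The lower bound in Proposition~\ref{prop:GHO}(2) comes from Shearer's theorem on triangle-free graphs \cite{Shearer}, and the truth is twice as large. No such improvement of Shearer's theorem is known in general (see \cite{Morris}).

Our second theorem describes all large intersecting subfamilies. It shows that nothing is gained by combining a piece of a star with an unstructured family.

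\begin{theorem}\label{thm:structure}
Let $\sqrt n\ll k\ll n$ and $p\gg D^{-1}$, and fix $\eps\in(0,1)$. Then a.a.s.\ every intersecting $\cF\subset\hknp$ with $|\cF|\ge\eps p\frac knN$ satisfies at least one of
\begin{enumerate}
\item[\emph{(1)}] $\Delta(\cF)\ge(1-\eps)|\cF|$;
\item[\emph{(2)}] $|\cF|+\Delta(\cF)\le(2+\eps)\frac ND\ln(pD)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:threshold}
For all $\eps,\eta\in(0,1)$ there is $\delta>0$ with the following property. If $\sqrt n\ll k\ll n$, then a.a.s.\ every intersecting $\cF\subset\hknp$ with $|\cF|\ge(1-\delta)\,i(\hknp)$ satisfies
\[
\Delta(\cF)\ge(1-\eps)|\cF|\ \text{ if }p\ge(1+\eta)p_c,\qquad
\Delta(\cF)\le\eps|\cF|\ \text{ if }D^{-1}\ll p\le(1-\eta)p_c.
\]
\end{corollary}

So $p_c$ is a sharp threshold for stability. Previously, stability was proved in \cite{GHO} for linear $k$ and $p$ as in Proposition~\ref{prop:GHO}(3). As noted there, the removal lemma of Das and Tran \cite{DT} extends that result to other values of $k$.

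Whether every largest intersecting family is \emph{exactly} a star is a different question, studied in \cite{BBM,BDDLS,HK1,HK2}. For $\sqrt n\ll k\le\sqrt{(1/4-\eps)n\ln n}$, Hamm and Kahn \cite{HK1} found its threshold, which is asymptotic to $p_c$. They also observed that for $k=\sqrt{Cn\ln n}$ with $C>1/2$, stars are typically not even maximal at this density. Corollary~\ref{cor:threshold} shows that $p_c$ nevertheless governs the global structure up to $k=o(n)$.

\paragraph{Further results and organization.}
Intersecting families are the independent sets of the Kneser graph $K(n,k)$, which joins two $k$-sets when they are disjoint. It is $D$-regular and has $N$ vertices. Much of our argument applies to other regular graphs $G=(V,E)$. Let $V_p$ contain each vertex independently with probability $p$.

\begin{theorem}\label{thm:general}
Let $G=G_n$ be a $D$-regular graph on $N$ vertices, $D\ge1$, with smallest adjacency eigenvalue $\lambda_{\min}$. Let $pN\to\infty$ and $d=pD$.
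\begin{enumerate}
\item[\emph{(1)}] If $d=O(1)$ and all eigenvalues but the first are $o(D)$ in absolute value, then a.a.s.\ $\alpha(G[V_p])=(1+o(1))\varrho(d)pN$.
\item[\emph{(2)}] If $d\to\infty$ and $G$ has at most $d^{-\omega(1)}ND^3$ closed walks of length four, then a.a.s.
\[(2-o(1))\frac{\ln d}d\le\frac{\alpha(G[V_p])}{pN}\le(1+o(1))\max\Big\{\frac{2\ln d}d,\ \frac{-\lambda_{\min}}{D-\lambda_{\min}}\Big\}.\]
\end{enumerate}
\end{theorem}

The last fraction is Hoffman's upper bound on $\alpha(G)/N$. The upper bound in (2) is therefore asymptotically exact whenever $G$ attains Hoffman's bound.

For the upper bounds we replace the Kleitman--Winston method \cite{KW}, used in \cite{GHO}, by an entropy argument. We follow the conditional distribution of the next vertex of a randomly ordered independent set. Related uses of conditioning and relative entropy appear in the work of Kozma and Samotij \cite{KS}. For the lower bounds we run a random greedy process in the \emph{host} graph and show that the distribution of its output is well spread. We then find most of such an output inside $V_p$ by the planting argument that Mossel, Niles-Weed, Sun and Zadik \cite{MNSZ} gave for the spread lemma of \cite{ALWZ,FKNP}. For bounded $d$ we use Lindeberg's replacement method, one vertex at a time.

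Section~\ref{s:main} states the technical results and derives the theorems from them. Section~\ref{s:kneser} contains the arguments specific to Kneser graphs. Section~\ref{s:general}, which does not depend on Section~\ref{s:kneser}, treats general regular graphs.

\section{Proofs of Theorems \ref{thm:size}, \ref{thm:structure} and \ref{thm:general}}\label{s:main}

Let $G$ be a $D$-regular graph on a set $V$ of $N$ vertices. All objects depend on $n$, which is assumed large, and we pass to subsequences when convenient. Let $\mu$ be the uniform probability measure on $V$. We write $\mu(f)$ for the mean of a function, $\ip fg=\mu(fg)$ and $\|f\|^2=\ip ff$. Let $T$ be the adjacency matrix divided by $D$, let $-\lambda$ be its smallest eigenvalue, and set
\[q=D/N,\qquad\kappa=q\tr T^4.\]
Then $\tr T^2=1/q$, the number of closed walks of length four is $\kappa ND^3$, and $\kappa\ge\max\{q,1/D\}$.

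A \emph{density} is a nonnegative function of mean $1$. A random vertex with density $\phi$ is adjacent to a given vertex $v$ with probability $q\,T\phi(v)$. Two independent such vertices are adjacent with probability $q\ip\phi{T\phi}$.

We mostly sample with replacement. The \emph{sample} is a sequence $y_1,\dots,y_m$ of independent uniform vertices, and $G[m]$ is the graph on $[m]$ in which $ij$ is an edge when $y_iy_j$ is. In this model we put
\[d=qm,\qquad L=\ln d.\]
A sequence of vertices is \emph{edge-free} if no two of its terms are adjacent. Repeated terms are allowed. The following notion captures what the lower bound needs.

\begin{definition}\label{def:greedy}
Let $d\to\infty$. We call $G$ \emph{$d$-greedy} if the following holds for all fixed $\eps,\delta\in(0,1)$ and $t=\lfloor(2-\eps)L/q\rfloor$. There is a random process which a.a.s.\ produces an edge-free sequence $x_1,\dots,x_t$, and otherwise aborts. Whenever it chooses $x_{j+1}$, the conditional density $\phi_j$ of this vertex given the history satisfies
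\begin{equation}\label{eq:greedy}
\phi_j\le d^\delta e^{qj}\qquad\text{and}\qquad\mu(\{v:T\phi_j(v)<1-\delta\})\le d^{-2}.
\end{equation}
\end{definition}

\begin{proposition}\label{prop:main}
Let $m\to\infty$.
\begin{enumerate}
\item[\emph{(i)}] If $d=O(1)$ and all eigenvalues of $T$ but the first are $o(1)$ in absolute value, then a.a.s.\ $\alpha(G[m])=(\varrho(d)+o(1))m$.
\item[\emph{(ii)}] If $d\to\infty$ and, for each fixed $C$, the matrix $T$ has $O(1/q)$ eigenvalues below $-d^{-C}$, then a.a.s.\ $\alpha(G[m])\le(1+o(1))\,m\max\{2L/d,\ \lambda/(1+\lambda)\}$.
\item[\emph{(iii)}] If $d\to\infty$ and $G$ is $d$-greedy, then a.a.s.\ $\alpha(G[m])\ge(2-o(1))\,mL/d$.
\item[\emph{(iv)}] If $d\to\infty$ and $\kappa\le d^{-10}$, then $G$ is $d$-greedy.
\end{enumerate}
\end{proposition}

Two lemmas behind part (ii) are also needed for Theorem~\ref{thm:structure}. They are proved in Section~\ref{s:general}.

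\begin{lemma}\label{lem:entropy}
Let $d\to\infty$ and $t=\sigma m$, where $L/d\le\sigma\le1$. Fix $\gamma\in(0,1/10)$ and put $C=2\gamma^{-5}$. Let $\cX\subset V^t$ be a set of edge-free sequences, closed under permuting the terms, such that the sample has a subsequence in $\cX$ with probability at least $e^{-t}$. Suppose that each member of $\cX$ has at least $at$ terms in a set $B\subset V$, where $a\ge0$ and $\mu(B)=O(\sigma)$.

Let $x=(x_1,\dots,x_t)$ be uniform on $\cX$, let $\phi_j$ be the conditional density of $x_{j+1}$ given $x_1,\dots,x_j$, and let $\psi_j=\phi_j\one_{\{\phi_j\le d^C\}}$. Then for some $0\le j\le(1-\gamma)t$,
\[\ex\,\mu(\psi_j)\ge1-\gamma^4\qquad\text{and}\qquad\ex\ip{\psi_j}{T\psi_j}\le(1-a)\frac{2L}{\sigma d}+5\gamma.\]
\end{lemma}

For a sequence $S$ of vertices put $f_S=\frac Nm\sum_{v\in S}\one_{\{v\}}$, so that $\ip{f_S}g=\frac1m\sum_{v\in S}g(v)$. In the setting of Lemma~\ref{lem:entropy}, write $x_{>j}=(x_{j+1},\dots,x_t)$. By symmetry,
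\begin{equation}\label{eq:future}
\sigma\phi_j=\frac t{t-j}\,\ex\big[f_{x_{>j}}\mid x_1,\dots,x_j\big].
\end{equation}
The same formula gives $\sigma\psi_j$ if we keep only the terms of $x_{>j}$ at which $\phi_j\le d^C$, and it gives $\sigma(\phi_j-\psi_j)$ if we keep only the other terms.

\begin{lemma}\label{lem:projection}
Let $t=\sigma m\to\infty$, and let $P$ be the orthogonal projection onto a space $\cU$ of functions with $\dim\cU=o(t)$. There is $\zeta=o(1)$ such that a.a.s.\ every subsequence $S$ of the sample with $|S|\le t$ satisfies
\begin{enumerate}
\item[\emph{(a)}] $\ip{f_S}{(g-\frac12)_+}\le\frac12\|g\|^2+\zeta\sigma$ for all $g\in\cU$ with $\|g\|\le2\sqrt\sigma$;
\item[\emph{(b)}] $\|Pf_S\|^2\le|S|/m+2\zeta\sigma$;
\item[\emph{(c)}] $\sum_{v\in S}\|Pf_v\|^2\le\zeta\sigma$.
\end{enumerate}
\end{lemma}

We call a sequence of length $t$ \emph{typical} for $\cU$ if all its subsequences, including itself, satisfy (a)--(c).

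Now let $G=K(n,k)$ with $\sqrt n\ll k\ll n$, and write $c=k/n$. Then $q\le e^{-k^2/n}=o(1)$. By Lov\'asz \cite{Lovasz}, the eigenvalues of $T$ are
\begin{equation}\label{eq:spectrum}
(-1)^i\prod_{h=0}^{i-1}\frac{k-h}{n-k-h}\quad\text{with multiplicity }\binom ni-\binom n{i-1},\qquad0\le i\le k.
\end{equation}
In particular $\lambda=k/(n-k)\sim c$, and the $i$th eigenvalue has absolute value at most $\lambda^i$. The eigenspace for $i=1$ consists of the functions $\sum_hu_h\one_{\cF_h}$ with $\sum_hu_h=0$.

\begin{lemma}\label{lem:degrees}
Let $G=K(n,k)$ with $\sqrt n\ll k\ll n$. Let $d\to\infty$ and $t_0=\max\{cm,L/q\}$. Then a.a.s.\ each element of $[n]$ lies in $cm+o(t_0)$ terms of the sample, and each pair lies in $o(t_0)$ terms. If $t_0=O(\ln n)$, then $m=n^{o(1)}$, $c=n^{-1/2+o(1)}$, and a.a.s.\ no element lies in three terms. The same holds for $\hknp$ with $m=pN$.
\end{lemma}

\begin{proof}
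If $t_0\gg\ln n$, use Chernoff's bound and a union bound. If $t_0=O(\ln n)$, then $L=o(\ln n)$ and $e^{k^2/n}\le1/q=O(\ln n)$. This gives the estimates for $m=d/q$ and $c$. The expected number of elements lying in three terms is then at most $n(cm)^3=o(1)$, while $cm=o(1)$ and $t_0\to\infty$.
\end{proof}

The next two lemmas are proved in Section~\ref{s:kneser}. In both, $G=K(n,k)$ with $\sqrt n\ll k\ll n$, and $1\ll d\le c^{-3}$.

\begin{lemma}\label{lem:knesergreedy}
The graph $K(n,k)$ is $d$-greedy.
\end{lemma}

\begin{lemma}\label{lem:dichotomy}
Fix $\eps\in(0,1)$, and let $t$ be an integer with $L/q\le t\le m$ and $t=\Omega(cm)$. Then a.a.s.\ the maximum degree $\Delta$ of each intersecting subsequence of the sample of length $t$ satisfies $\Delta\ge(1-\eps)t$ or $t+\Delta\le(2+\eps)L/q$.
\end{lemma}

To return to $V_p$, suppose that $p\to0$ and $pN\to\infty$. We may generate $V_p$ as the first $\mathrm{Bin}(N,p)$ distinct terms of an infinite sequence $y_1,y_2,\dots$ of independent uniform vertices. The expected number of repetitions among the first $2pN$ terms is $O(p^2N)$. Hence there are integers $m_-,m_+=(1+o(1))pN$ such that a.a.s.
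\begin{equation}\label{eq:coupling}
\{y_1,\dots,y_{m_-}\}\subset V_p\subset\{y_1,\dots,y_{m_+}\}.
\end{equation}
So upper bounds pass from the sample to $V_p$. A lower bound $t$ on the independence number passes as well, up to a factor $1-o(1)$, provided that $p^2N=o(t)$.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
In (1) we have $D\to\infty$, since $\lambda_{\min}\le-1$. Thus $p\to0$, and the result follows from Proposition~\ref{prop:main}(i) and \eqref{eq:coupling}. In (2) we have $D\ge1/\kappa=d^{\omega(1)}$, so $p=o(L/d)$. At most $d^{4C}\tr T^4=o(1/q)$ eigenvalues of $T$ lie below $-d^{-C}$. Now apply Proposition~\ref{prop:main}(ii)--(iv) and \eqref{eq:coupling}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Suppose first that $pD\le c^{-2}$. Since $D=n^{\omega(1)}$, we have $p\to0$, and by \eqref{eq:coupling} we may work in a sample of size $m=m_+$. Let $\eps'$ be small in terms of $\eps$. Families of size at most $L/q$ satisfy (2). For $t=\lceil3t_0\rceil$, both alternatives of Lemma~\ref{lem:dichotomy} with $\eps'$ are impossible, the first by Lemma~\ref{lem:degrees}. So a.a.s.\ there is no intersecting family of that size.

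The remaining sizes lie between $\max\{L/q,\eps cm/2\}$ and $3t_0$. Choose a bounded number of integers $t$ in this interval so that every family in question can be reduced to one of these sizes by deleting at most an $\eps'$-fraction of its members. The deletion changes the size and the maximum degree by at most $\eps'|\cF|$. Lemma~\ref{lem:dichotomy}, applied with $\eps'$ to each $t$, gives the theorem.

Now let $p>p'=c^{-2}/D$. Suppose that, with probability bounded away from zero, $\hknp$ contains an intersecting $\cF$ with $|\cF|\ge\eps cpN$ and $\Delta(\cF)<(1-\eps)|\cF|$. Keep each edge independently with probability $p'/p$. This yields $\mathcal H^k(n,p')$ and a subfamily $\cF'$ of $\cF$. As $cp'N=1/(cq)\gg\ln n$, Chernoff's bound shows that a.a.s.\ $|\cF'|\ge\frac\eps2cp'N$ and $\Delta(\cF')<(1-\frac\eps2)|\cF'|$. Moreover, $\frac ND\ln(p'D)=o(cp'N)$. So $\cF'$ contradicts the case already proved, with $\eps/2$ in place of $\eps$.
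\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
Put $m=pN$ and $d=pD$. If $d=O(1)$, apply Theorem~\ref{thm:general}(1) and \eqref{eq:spectrum}. Let $d\to\infty$. By \eqref{eq:frieze}, we must show that $i(\hknp)\sim\max\{2L/q,cm\}$. The upper bound follows from Theorem~\ref{thm:structure} and Lemma~\ref{lem:degrees}. The latter also gives a star of size $cm-o(t_0)$, which suffices if $d>c^{-2}$. If $d\le c^{-2}$, then $p=n^{-\omega(1)}=o(L/d)$. So Lemma~\ref{lem:knesergreedy}, Proposition~\ref{prop:main}(iii) and \eqref{eq:coupling} give an intersecting family of size $(2-o(1))L/q$ as well.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
Apply Theorem~\ref{thm:structure} with $\delta$ in place of $\eps$, where $\delta$ is small in terms of $\eps$ and $\eta$. If $p\ge(1+\eta)p_c$, then $2L/q\le(1+o(1))cm/(1+\eta)$. By Theorem~\ref{thm:size}, $\cF$ is too large to satisfy (2), so it satisfies (1). If $D^{-1}\ll p\le(1-\eta)p_c$, then $i(\hknp)\sim2L/q$, and $\Delta(\hknp)\le(1-\eta+o(1))2L/q$ by Lemma~\ref{lem:degrees}. Hence (1) fails, and (2) gives $\Delta(\cF)\le(3\delta+o(1))L/q\le\eps|\cF|$.
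\end{proof}

\section{Proofs of Lemmas \ref{lem:knesergreedy} and \ref{lem:dichotomy}}\label{s:kneser}

In this section $G=K(n,k)$. We call $k$ \emph{large} if $k\ge\sqrt n\ln n$, and \emph{small} otherwise. Note that $d\le c^{-3}\le n^{3/2}$. By \eqref{eq:spectrum}, for each fixed $C$ only $n^{O(1)}$ eigenvalues of $T$ exceed $d^{-C}$ in absolute value. If $k$ is large, then $q\le n^{-\ln n}$, and so
\begin{equation}\label{eq:kappa}
\kappa\le q\big(n^{O(1)}+d^{-12}\tr T^2\big)\le d^{-10}.
\end{equation}
For small $k$ this argument is not available, and we prove a mixing lemma instead.

We use two standard inequalities. The first is due to Hoeffding \cite{Hoeffding}: the expectation of a convex function of a sum sampled without replacement is at most its value for sampling with replacement. The second is due to Freedman \cite{Freedman}. If a supermartingale $(Y_j)$ starts at $0$, has increments at most $b$, and the conditional second moments of its increments sum to at most $v$, then
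\begin{equation}\label{eq:freedman}
\pr\big(\max_jY_j\ge s\big)\le\exp\big(-s^2/(2v+2bs)\big)\qquad(s>0).
\end{equation}

For a function $\psi$ on $\binom{[n]}k$, put $\psi[i]=\ip\psi{\one_{\cF_i}}$ and $b_i(\psi)=\psi[i]-c\,\mu(\psi)$. We begin with a version of the familiar level-one inequality.

\begin{lemma}\label{lem:levelone}
Let $\beta\in(0,1]$, and let $c=k/n$ be small enough in terms of $\beta$. If $0\le\psi\le\Lambda$ and $\mu(\psi)\le1$, then
\[\sum_{i:\,|b_i(\psi)|\le\beta}b_i(\psi)^2\le3\beta\,\frac{\ln(\Lambda+1)}{\ln(1/c)}.\]
For $\beta=1$ the sum runs over all $i\in[n]$.
\end{lemma}

\begin{proof}
Adding a constant to $\psi$ does not change the numbers $b_i=b_i(\psi)$. So we may assume that $\psi$ is a density bounded by $\Lambda+1$. Let $u_i=b_i$ if $|b_i|\le\beta$, and $u_i=0$ otherwise. Put $s=\sum u_i^2$ and $g=\sum u_i(\one_{\cF_i}-c)$, so that $\ip\psi g=s$. With $\theta=\ln(1/c)/(2\beta)$, Hoeffding's comparison gives
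\[\ln\mu(e^{\theta g})\le c\sum_i\big(e^{\theta u_i}-1-\theta u_i\big)\le c\,\theta^2e^{\theta\beta}s=\sqrt c\,\theta^2s\le\theta s/3.\]
By Jensen's inequality, $\theta s\le\ln\ip\psi{e^{\theta g}}\le\ln(\Lambda+1)+\theta s/3$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:mixing}
Let $\sqrt n\le k\le\sqrt n\ln n$ and fix $C$. Let $0\le\psi\le n^C$ with $\mu(\psi)\le1$, and put $J(\psi)=\{i:\psi[i]>n^{-0.1}\}$. Then $|J(\psi)|=O(n^{0.2})$, and all $k$-sets $A$ outside a family of measure at most $\exp(-n^{0.01})$ satisfy
\[\mu(\psi)-(1+o(1))\sum_{i\in A\cap J(\psi)}\psi[i]-o(1)\le T\psi(A)\le\mu(\psi)+o(1).\]
Moreover,
\begin{equation}\label{eq:supersat}
\ip\psi{T\psi}\ge\mu(\psi)^2-\sum_ib_i(\psi)^2-o(1).
\end{equation}
All error terms are uniform in $\psi$.
\end{lemma}

\begin{proof}
Write $J=J(\psi)$. By Lemma~\ref{lem:levelone} we have $\sum_ib_i(\psi)^2=O(1)$. Since $b_i(\psi)=(1-o(1))\psi[i]$ for $i\in J$, this gives $|J|=O(n^{0.2})$.

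Expose a uniform $k$-set $A$ in random order $z_1,\dots,z_k$. Let $M_j$ be the average of $\psi$ over the $k$-sets avoiding $z_1,\dots,z_j$. This is a martingale with $M_0=\mu(\psi)$ and $M_k=T\psi(A)$. Let $M^{(i)}_j$ be the corresponding martingale for $\psi\one_{\cF_i}$. With $c_j=k/(n-j)$ and $z=z_{j+1}$, we have
\begin{equation}\label{eq:increment}
\xi_j:=M_{j+1}-M_j=-\frac{M_j^{(z)}-c_jM_j}{1-c_j}.
\end{equation}
Suppose that $M_j\le2$. Then $\xi_j\le3c$. Also, Lemma~\ref{lem:levelone}, applied to $\psi/2$ on the ground set $[n]\setminus\{z_1,\dots,z_j\}$, shows that the conditional second moment of $\xi_j$ is $O(1/n)$. So \eqref{eq:freedman} applies with $v=O(c)$ to the martingale stopped on exceeding $2$. The same is true for each $M^{(i)}$. Hence, outside an event of probability at most $(n+1)\exp(-n^{0.09})$,
\begin{equation}\label{eq:uppertail}
M_j\le\mu(\psi)+n^{-0.2}\quad\text{and}\quad M_j^{(i)}\le\psi[i]+n^{-0.2}\qquad\text{for all }i,j.
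\end{equation}
This proves the upper bound on $T\psi(A)$.

For the lower bound let $\xi_j'=\max\{\xi_j,-2n^{-0.1}\}$. Its conditional mean is nonnegative, and $|\xi'_j|\le|\xi_j|$. Apply \eqref{eq:freedman} to the partial sums of $-\xi_j'$, stopped as before. Outside a further event of probability at most $\exp(-n^{0.04})$, we get $\sum_j\xi_j'\ge-n^{-0.05}$. By \eqref{eq:increment} and \eqref{eq:uppertail}, $\xi_j\ne\xi_j'$ is possible only if $z_{j+1}\in J$, and then $\xi_j'-\xi_j\le-\xi_j\le(1+o(1))\psi[z_{j+1}]$. Summing over $j$ gives the lower bound.

Finally, multiply the lower bound by $\psi(A)$ and average over $A$. The exceptional sets carry $\psi$-mass $o(1)$. Thus $\ip\psi{T\psi}\ge\mu(\psi)^2-(1+o(1))\sum_{i\in J}\psi[i]^2-o(1)$, which implies \eqref{eq:supersat}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:knesergreedy}]
For large $k$, use \eqref{eq:kappa} and Proposition~\ref{prop:main}(iv). Let $k$ be small. Take $\eps,\delta,t$ as in Definition~\ref{def:greedy}, and put $\gamma=\delta/100$. Note that $e^{qt}\le d^2\le n^3$ and $1\ll t\le\exp(O(\ln^2n))$.

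Let $X_j$ be the family of $k$-sets that meet each of $x_1,\dots,x_j$. Choose $x_{j+1}$ uniformly from $X_j$, so that $\phi_j=\one_{X_j}/\mu(X_j)$. We abort instead of making this choice unless
\begin{equation}\label{eq:invariant}
\mu(X_j)\ge e^{-(1+\gamma)qj}\qquad\text{and}\qquad\phi_j[i]\le n^{-0.3}\ \text{ for all }i.
\end{equation}
Under \eqref{eq:invariant} we have $\phi_j\le d^{2\gamma}e^{qj}\le n^4$ and $J(\phi_j)=\emptyset$, so \eqref{eq:greedy} follows from Lemma~\ref{lem:mixing}. It remains to show that a.a.s.\ we do not abort.

Removing the sets disjoint from $x_{j+1}$ from a family $X$ multiplies its measure by $1-qT\psi_X(x_{j+1})$, where $\psi_X=\one_X/\mu(X)$. At each step, apply Lemma~\ref{lem:mixing} to $\psi_X$ for $X=X_j$ and for every $X=X_j\cap\cF_i$ of measure at least $n^{-5}$. The probability that we ever choose an exceptional set is at most $t(n+1)n^4\exp(-n^{0.01})=o(1)$. Assume that this does not happen. Then each step multiplies $\mu(X_j)$ by $1-(1+o(1))q$, which preserves the first condition in \eqref{eq:invariant}.

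Call a step \emph{bad for $i$} if $X=X_j\cap\cF_i$ has measure at least $n^{-5}$ and $x_{j+1}$ meets $J(\psi_X)$. By \eqref{eq:invariant}, this has conditional probability $O(n^{0.2}\cdot n^{-0.3})\le n^{-0.09}$. The probability that some $i$ has at least $\gamma t$ bad steps is at most $n2^tn^{-0.09\gamma t}=o(1)$. A step that is not bad for $i$ multiplies $\mu(X_j\cap\cF_i)$ by at most $e^{-(1-\gamma)q}$, unless this measure is already below $n^{-5}$. So a.a.s., at every time $j$ that the process reaches,
\[\phi_j[i]\le e^{(1+\gamma)qj}\max\big\{n^{-5},\ c\,e^{-(1-\gamma)q(j-\gamma t)}\big\}\le\max\{n^{-1},\ c\,e^{3\gamma qt}\}\le n^{-0.3}.\]
Thus the second condition in \eqref{eq:invariant} is preserved too.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dichotomy}]
Note that $t=\Omega(t_0)$. Suppose first that $t=O(\ln n)$. By Lemma~\ref{lem:degrees}, $\lambda=d^{-\omega(1)}$ and a.a.s.\ all degrees are at most $2$. Proposition~\ref{prop:main}(ii) gives $\alpha(G[m])\le(2+o(1))L/q$, so the second alternative holds.

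Now let $t\gg\ln n$, and suppose that the conclusion fails with probability bounded away from zero. Put $\sigma=t/m$. Fix $\gamma$ small in terms of $\eps$, and let $C=2\gamma^{-5}$ and $\beta=\gamma/C$. The constants in $O(\gamma)$ below are absolute. If $k$ is large, let $\cU$ be spanned by the eigenfunctions of $T$ with eigenvalue below $-d^{-C-1}$. Then $\dim\cU=n^{O(1)}=o(t)$, so Lemma~\ref{lem:projection} applies.

For a sequence of $t$ sets, let $a_i$ be the fraction of its terms containing $i$, and let $J=\{i:a_i\ge\beta\}$. By Lemma~\ref{lem:degrees}, we need only consider sequences in which every pair of elements lies in $o(t)$ terms. For these, inclusion--exclusion shows that $|J|\le2/\beta$, and that $B=\bigcup_{i\in J}\cF_i$ contains at least $(s-o(1))t$ terms, where $s=\sum_{i\in J}a_i$. There are at most $(nt+1)^{2/\beta}=e^{o(t)}$ possibilities for $J$ and $(a_i)_{i\in J}$.

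For each possibility, consider the set $\cX$ of such sequences that have these data, are intersecting, violate both alternatives and, if $k$ is large, are typical for $\cU$. By the pigeonhole principle, one of these sets satisfies the hypothesis of Lemma~\ref{lem:entropy}, with $\mu(B)\le2c/\beta=O(\sigma)$ and $a=(s-\gamma)_+$. Take $j$ from that lemma, and write $\psi=\psi_j$ and $h=2L/(qt)\le2$. Then
\begin{equation}\label{eq:energyupper}
\ex\ip\psi{T\psi}\le(1-s)h+O(\gamma).
\end{equation}

We claim that $\psi$ satisfies \eqref{eq:supersat}. For small $k$ this is Lemma~\ref{lem:mixing}. For large $k$, let $P_1$ be the projection onto the eigenspace of $-\lambda$. Since $\|\psi\|^2\le d^C$, \eqref{eq:spectrum} gives
\[\ip\psi{T\psi}\ge\mu(\psi)^2-\lambda\|P_1\psi\|^2-\lambda^3\|P\psi\|^2-1/d.\]
If $\sum u_i=0$, then $\|\sum u_i\one_{\cF_i}\|^2=\frac{k(n-k)}{n(n-1)}\sum u_i^2$ and $\ip\psi{\sum u_i\one_{\cF_i}}=\sum u_ib_i(\psi)$. As $\sum b_i(\psi)=0$, it follows that $\lambda\|P_1\psi\|^2=(1+o(1))\sum b_i(\psi)^2$. This sum is bounded, by Lemma~\ref{lem:levelone}. Also $\|P\psi\|^2\le2/(\gamma^2\sigma)$ by \eqref{eq:future}, Lemma~\ref{lem:projection}(b) and convexity. Since $\lambda^3/\sigma=o(1)$, the claim follows.

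Next we bound $\sum b_i(\psi)^2$ more precisely. Given the multiset of terms of $x$, the sequence $x_{>j}$ is a sample without replacement of size at least $\gamma t\gg\ln n$. Let $W$ be the maximum over $i\in[n]$ of the absolute difference between the fractions of terms of $x_{>j}$ and of $x$ that contain $i$. Hoeffding's tail bound gives $\ex W=o(1)$. So $\ex[W\mid x_1,\dots,x_j]=o(1)$ with probability $1-o(1)$. In that event \eqref{eq:future} yields
\[\psi[i]\le a_i+o(1)\ \text{ for }i\in J,\qquad\psi[i]\le\beta+o(1)\ \text{ for }i\notin J.\]
In particular $|b_i(\psi)|\le2\beta$ for $i\notin J$. Lemma~\ref{lem:levelone} with $\Lambda=c^{-3C}$ then gives $\sum_{i\notin J}b_i(\psi)^2\le20\gamma$. Since $\sum_ib_i(\psi)^2$ is always bounded, \eqref{eq:supersat} implies
\begin{equation}\label{eq:energylower}
\ex\ip\psi{T\psi}\ge1-\sum_{i\in J}a_i^2-O(\gamma).
\end{equation}

Let $\Delta=ut$ be the maximum degree of some member of $\cX$. Then $\sum_{i\in J}a_i^2\le su$ and $u-\gamma\le s\le1+\gamma$. By \eqref{eq:energyupper} and \eqref{eq:energylower},
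\[1\le su+(1-s)h+O(\gamma).\]
The expression $su+(1-s)h$ is linear in $s$, with slope at most $2$ in absolute value. Comparing with its values at $s=1$ and $s=u$, we get
\[1\le\max\{u,\ 1-(1-u)(1+u-h)\}+O(\gamma).\]
But both alternatives fail, so $u<1-\eps$ and $1+u>(1+\eps/2)h$. The latter gives $1+u-h\ge\eps/3$. The maximum is therefore at most $1-\eps^2/3$, a contradiction for small $\gamma$.
\end{proof}

\section{Proof of Proposition \ref{prop:main}}\label{s:general}

We first prove the two lemmas needed for the upper bound.

\begin{proof}[Proof of Lemma~\ref{lem:entropy}]
Let $H$ denote Shannon entropy, and for $0\le j<t$ put
\[K_j=\ex\,\mu(\phi_j\ln\phi_j)=\ln N-H(x_{j+1}\mid x_1,\dots,x_j)\ge0.\]
A union bound gives $\binom mt|\cX|N^{-t}\ge e^{-t}$. By the chain rule,
\begin{equation}\label{eq:budget}
\sum_{j=0}^{t-1}K_j=\ln\frac{N^t}{|\cX|}\le t\big(\ln(1/\sigma)+2\big).
\end{equation}
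The number $K_0$ is the relative entropy of the law of $x_1$ with respect to $\mu$. Since $\pr(x_1\in B)\ge a$, passing to the partition $\{B,V\setminus B\}$ shows that
\begin{equation}\label{eq:K0}
K_0\ge a\ln(1/\sigma)-O(1).
\end{equation}

By symmetry, $K_{j+1}-K_j$ is the conditional mutual information of $x_{j+1}$ and $x_{j+2}$ given $x_1,\dots,x_j$. These two vertices are never adjacent. Under the product of their conditional laws, they are adjacent with probability $q\ip{\phi_j}{T\phi_j}$. A distribution supported on an event of reference probability $1-z$ has relative entropy at least $-\ln(1-z)\ge z$. Hence
\begin{equation}\label{eq:growth}
K_{j+1}-K_j\ge q\,\ex\ip{\phi_j}{T\phi_j}\ge0\qquad(0\le j\le t-2).
\end{equation}
Choose $j\le(1-\gamma)t$ minimizing $\ex\ip{\phi_j}{T\phi_j}$, and call the minimum $\mathcal E$. Then $K_i\ge K_0+(1-\gamma)q\mathcal Ei$ for all $i<t$. Sum over $i$, and use \eqref{eq:budget}, \eqref{eq:K0} and $\ln(1/\sigma)\le L$. This gives
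\[(1-\gamma)\frac{q(t-1)}2\,\mathcal E\le(1-a)L+O(1).\]
As $qt=\sigma d\ge L\to\infty$, we get $\mathcal E\le(1-a)2L/(\sigma d)+5\gamma$. The second assertion follows, because $0\le\psi_j\le\phi_j$ and $T$ has nonnegative entries.

Finally, the $K_i$ are nondecreasing, so $K_j\le(L+2)/\gamma$ by \eqref{eq:budget}. Since $z\ln z\ge-1$, we also have $K_j\ge CL\,(1-\ex\mu(\psi_j))-1$. Thus $1-\ex\mu(\psi_j)\le2/(\gamma C)=\gamma^4$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:projection}]
Let $r=\dim\cU$. The function $\varphi(z)=(z-\frac12)_+$ is $1$-Lipschitz and satisfies $0\le\varphi(z)\le z^2/2$. Let $s_1,\dots,s_m$ be independent uniform signs, and let $g$ range over the ball of radius $2\sqrt\sigma$ in $\cU$. Symmetrization and the contraction inequality \cite[Lemma 6.3 and Theorem 4.12]{LT} give
\[\ex\sup_g\Big|\frac1m\sum_{i=1}^m\varphi(g(y_i))-\mu(\varphi\circ g)\Big|\le\frac4m\,\ex\sup_g\Big|\sum_{i=1}^ms_ig(y_i)\Big|.\]
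Expanding $g$ in an orthonormal basis and using Cauchy--Schwarz, we see that the right side is at most $8\sqrt{\sigma r/m}=o(\sigma)$. Also $\ex\sum_{i\le m}\|Pf_{y_i}\|^2=r/m=o(\sigma)$. Markov's inequality yields (a) and (c) for the whole sample, and hence for its subsequences.

By (a), every $g$ in the ball satisfies $\ip{Pf_S}g\le|S|/(2m)+\frac12\|g\|^2+\zeta\sigma$. Taking $g$ of norm $2\sqrt\sigma$ in the direction of $Pf_S$ shows that $Pf_S$ lies in the ball. Taking $g=Pf_S$ then gives (b).
\end{proof}

We now prove the four parts of the proposition in turn.

\begin{proof}[Proof of Proposition~\ref{prop:main}\emph{(i)}]
For $U\subset[m]$, let $X_U$ be the set of vertices of $G$ adjacent to no $y_i$ with $i\in U$. We first show that
\begin{equation}\label{eq:poisson}
\eta:=\max_{U\subset[m]}\big|\mu(X_U)-(1-q)^{|U|}\big|\qquad\text{satisfies}\qquad\ex\,\eta=o(1).
\end{equation}
Fix $\gamma>0$, and let $\lambda_*=o(1)$ bound the absolute values of all eigenvalues but the first. For a given $U$, expose the vertices $y_i$, $i\in U$, in order. If $X$ is the current set of common non-neighbours, then exposing $y_i$ lowers $\mu(X)$ by $qT\one_X(y_i)$. Call the step \emph{bad} if $|T\one_X(y_i)-\mu(X)|>\gamma$. As $\|T\one_X-\mu(X)\|\le\lambda_*$, this has conditional probability at most $(\lambda_*/\gamma)^2$.

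The probability that some $U$ has at least $\gamma m$ bad steps is therefore at most $4^m(\lambda_*/\gamma)^{2\gamma m}=o(1)$. A bad step increases the error in \eqref{eq:poisson} by at most $q$, and any other step increases it by at most $\gamma q$. So a.a.s.\ $\eta\le2\gamma d$, which proves \eqref{eq:poisson}.

For $1\le s\le m$, let $H_s$ be the graph on $[m]$ that agrees with $G[m]$ on $[s]$ and contains every other pair independently with probability $q$. Thus $H_1$ is distributed as $G(m,q)$, and $H_m=G[m]$. Fix $z>1$, and let $Z(H)=\sum_Iz^{|I|}$, where $I$ runs over the independent sets of $H$.

For $s\ge2$, we may couple $H_{s-1}$ and $H_s$ so that deleting the vertex $s$ from either leaves the same graph $H'$. If $H$ is one of the two graphs and $\Gamma$ is the neighbourhood of $s$ in it, then
\[\ln Z(H)=\ln Z(H')+\ln(1+z\omega),\qquad\omega=\pr_I(I\cap\Gamma=\emptyset),\]
where $I$ is an independent set of $H'$ drawn with probability $z^{|I|}/Z(H')$. For a positive integer $\ell$, the number $\omega^\ell$ is the probability that $\Gamma$ misses the union $U$ of $\ell$ independent copies of $I$. Condition on $H'$, on $y_1,\dots,y_{s-1}$ and on $U$. Then $\Gamma$ misses $U$ with probability
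\[(1-q)^{|U|}\ \text{ in }H_{s-1},\qquad\mu(X_{U\cap[s-1]})(1-q)^{|U\setminus[s]|}\ \text{ in }H_s.\]
So the two values of $\ex\,\omega^\ell$ differ by at most $\ex\,\eta$.

Approximating $\ln(1+z\omega)$ uniformly on $[0,1]$ by polynomials, we obtain $\ex\ln Z(H_s)-\ex\ln Z(H_{s-1})=o(1)$, uniformly in $s$. Since $z^{\alpha(H)}\le Z(H)\le2^mz^{\alpha(H)}$, it follows that
\[|\ex\,\alpha(G[m])-\ex\,\alpha(G(m,q))|\le m\ln2/\ln z+o(m).\]
As $z$ is arbitrary, $\ex\,\alpha(G[m])=(\varrho(d)+o(1))m$. Changing one $y_i$ changes $\alpha(G[m])$ by at most $1$, so the bounded differences inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}\emph{(ii)}]
Fix $\eps\in(0,1/2)$, and let
\[t=\sigma m=\big\lceil(1+\eps)m\max\{2L/d,\ \lambda/(1+\lambda)\}\big\rceil.\]
Then $\lambda\le2\sigma$. Suppose that $\alpha(G[m])\ge t$ with probability bounded away from zero. Fix a small $\gamma>0$ and put $C=2\gamma^{-5}$. Let $\cU$ be spanned by the constants and the eigenfunctions with eigenvalue below $-d^{-C-1}$. Then $\dim\cU=O(1/q)=o(t)$.

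The ball of radius $2\sqrt\sigma$ in $\cU$ has a $\gamma\sqrt\sigma$-net of size at most $(1+4/\gamma)^{\dim\cU}=e^{o(t)}$. For $g$ in the net, let $\cX$ be the set of typical edge-free sequences $x\in V^t$ with $\|Pf_x-g\|\le\gamma\sqrt\sigma$. By Lemma~\ref{lem:projection}, we can choose $g$ so that the sample has a subsequence in $\cX$ with probability at least $e^{-t}$.

Let $B=\{g>\gamma\}$, so that $\mu(B)\le4\sigma/\gamma^2$. We have $g\le\gamma+\frac12\one_B+(g-\frac12)_+$. Hence Lemma~\ref{lem:projection}(a) gives, for $x\in\cX$,
\[\|g\|^2-2\gamma\sigma\le\ip{f_x}g\le\gamma\sigma+\tfrac12\ip{f_x}{\one_B}+\tfrac12\|g\|^2+\zeta\sigma.\]
Thus $x$ has at least $at$ terms in $B$, where $a=(\|g\|^2/\sigma-7\gamma)_+$. In particular $a\le1$. Let $j$ be given by Lemma~\ref{lem:entropy}.

We next show that $\sigma P\psi_j$ is close to $g$. Given the multiset of terms of $x$, the sequence $x_{>j}$ is a sample without replacement. Bounding its variance by that of a sample with replacement and using Lemma~\ref{lem:projection}(c), we get
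\[\ex\Big\|\frac t{t-j}Pf_{x_{>j}}-Pf_x\Big\|^2\le\frac t{t-j}\,\zeta\sigma=o(\sigma).\]
By \eqref{eq:future} and Jensen's inequality, $\ex\|\sigma P\phi_j-g\|^2\le(\gamma^2+o(1))\sigma$. The expected number of terms of $x_{>j}$ at which $\phi_j>d^C$ is at most $\gamma^4t$. So \eqref{eq:future} and Lemma~\ref{lem:projection}(b) give
\[\ex\|\sigma P(\phi_j-\psi_j)\|^2\le\gamma^{-2}(\gamma^4+2\zeta)\sigma.\]
By the triangle inequality, $\ex\|\sigma P\psi_j\|^2\le(\|g\|+3\gamma\sqrt\sigma)^2\le(a+O(\gamma))\sigma$, with an absolute implied constant.

Since $\|\psi_j\|^2\le d^C$, expanding in eigenfunctions yields
\[\ip{\psi_j}{T\psi_j}\ge(1+\lambda)\mu(\psi_j)^2-\lambda\|P\psi_j\|^2-1/d.\]
Take expectations, multiply by $\sigma$ and compare with Lemma~\ref{lem:entropy}. As $\lambda\le2\sigma$, we obtain
\[(1+\lambda)\sigma\le a\lambda+(1-a)\frac{2L}d+O(\gamma\sigma).\]
Hence $\sigma\le\max\{2L/d,\lambda/(1+\lambda)\}+O(\gamma\sigma)$. For small $\gamma$ this contradicts the choice of $t$.
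\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}\emph{(iii)}]
Fix $\eps\in(0,1)$ and an integer $R\ge20/\eps^2$. Put $\delta=1/R$, and run the process of Definition~\ref{def:greedy}. Recall that $qt\le(2-\eps)L$. By \eqref{eq:greedy}, each sequence is the output with probability at most $N^{-t}d^{\delta t}e^{qt^2/2}$.

We first show that the output still rules out vertices at the expected rate when it is read in a random order. A \emph{labelling} is a map $\pi\colon[t]\to\{0,\dots,R-1\}$. Given $x\in V^t$ and $\pi$, let $Y_\ell$ be the set of vertices adjacent to no $x_i$ with $\pi(i)<\ell$. Say that $\pi$ \emph{suits} $x$ if
\[\mu(Y_\ell)\le d^{3\delta}e^{-qt\ell/R}\qquad\text{for all }0\le\ell<R.\]
Call $x$ \emph{good} if at least half of all labellings suit it.

Fix $\ell$ and put $\tau=\ell/R$. Let $F_j(v)=(1-\tau)^{|\{i\le j:\,x_i\sim v\}|}$, and set $F_j=0$ if the process aborts before choosing $x_j$. For a completed run, $\mu(F_t)$ is the average of $\mu(Y_\ell)$ over all labellings. A step lowers $\mu(F_j)$ by $\tau q\ip{F_j}{T\phi_j}$ in conditional expectation. So \eqref{eq:greedy} gives
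\[\ex\mu(F_{j+1})-d^{-2}\le\big(1-(1-\delta)\tau q\big)\big(\ex\mu(F_j)-d^{-2}\big).\]
Hence $\ex\mu(F_t)\le d^{-2}+e^{-(1-\delta)\tau qt}\le2d^{2\delta}e^{-\tau qt}$. By Markov's inequality, the probability that the run is completed and a uniform labelling does not suit it is at most $2Rd^{-\delta}=o(1)$. So a.a.s.\ the process produces a good sequence. Let $\nu$ be the law of the output conditioned on this event.

\begin{claim}\label{cl:spread}
For all $S\subset[t]$ and $z\in V^S$, writing $s=|S|$, we have
\[\nu(\{x:x_i=z_i\text{ for all }i\in S\})\le N^{-s}e^{qts/2}d^{7\delta t}.\]
\end{claim}

\begin{proof}
By Chebyshev's inequality, more than half of all labellings satisfy
\begin{equation}\label{eq:balanced}
\sum_{i\notin S}\pi(i)/R\ge(t-s)/2-\delta t.
\end{equation}
So every good sequence is suited by one of them. Fix such a $\pi$, and count the edge-free sequences that extend $z$ and are suited by $\pi$. Choose the terms $x_i$, $i\notin S$, in order of increasing label. Each must lie in $Y_{\pi(i)}$, a set determined by $z$ and the earlier choices. By \eqref{eq:balanced}, the count is at most
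\[\prod_{i\notin S}Nd^{3\delta}e^{-qt\pi(i)/R}\le N^{t-s}d^{5\delta t}e^{-qt(t-s)/2}.\]
There are $R^t$ labellings, and each sequence has $\nu$-measure at most $2N^{-t}d^{\delta t}e^{qt^2/2}$. Since $2R^t\le d^{\delta t}$, the claim follows.
\end{proof}

We finish with the planting argument of \cite{MNSZ}. Independently choose the sample $y\in V^m$, a sequence $x$ with law $\nu$, and a uniform injection $\iota\colon[t]\to[m]$. Obtain $y'$ from $y$ by overwriting $y_{\iota(i)}$ with $x_i$ for each $i$. With respect to the uniform measure on $V^m$, the law of $y'$ has density
\[Z(y')=N^t\,\ex_{\iota'}\,\nu(y'\circ\iota'),\]
where $\iota'$ is another uniform injection. Consequently $\pr(Z(y')\le e^{-t})\le e^{-t}$.

Let $Z_1$ be the contribution to $Z(y')$ of those $\iota'$ whose image shares more than $\eps t$ points with the image of $\iota$. The images share exactly $s$ points with probability at most $2^t(t/m)^s\le2^t(2L/d)^s$. Given $x,\iota,\iota'$ with this overlap, $s$ terms of $y'\circ\iota'$ are fixed, and the others are independent and uniform. By Claim~\ref{cl:spread}, the conditional expectation of $N^t\nu(y'\circ\iota')$ is at most $d^{(1-\eps/2)s+7\delta t}$. Since $7\delta<\eps^2/2$,
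\[\ex Z_1\le\sum_{s>\eps t}2^td^{7\delta t}\big(2Ld^{-\eps/2}\big)^s=o(e^{-t}).\]
Thus a.a.s.\ $Z(y')>Z_1$. Then some $\iota'$ with overlap at most $\eps t$ has $\nu(y'\circ\iota')>0$, so $y'\circ\iota'$ is edge-free. As $y$ and $y'$ agree outside $\iota([t])$, the set $\iota'([t])\setminus\iota([t])$ is independent in $G[m]$. It has at least $(1-\eps)t$ elements, and $\eps$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}\emph{(iv)}]
We use a random greedy process with equalizing coin flips, a standard device of the nibble method. Take $\eps,\delta,t$ as in Definition~\ref{def:greedy}, and fix $\gamma>0$ small in terms of $\eps$ and $\delta$. Put $q'=q(1+\gamma)/(1-\gamma)$. As $q\le\kappa=o(1)$, we have $(1-q')^{-j}\le e^{(1+3\gamma)qj}$. In particular, $W:=(1-q')^{-t}\le d^{2-\eps/2}$.

We maintain sets $V=Y_0\supset Y_1\supset\cdots$, and define
\[w_j=(1-q')^{-j}\one_{Y_j},\qquad O_j=\{v:|Tw_i(v)-1|>\gamma\text{ for some }i\le j\},\qquad X_j=Y_j\setminus O_j.\]
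At time $j$ we abort, and freeze $w_j$, if $\mu(O_j)>\gamma d^{-4}$ or $|\mu(w_j)-1|>\gamma/2$. Otherwise we choose $x_{j+1}$ uniformly from $X_j$. Its density satisfies
\begin{equation}\label{eq:sandwich}
\frac{w_j-W\one_{O_j}}{1+\gamma}\le\phi_j\le\frac{w_j}{1-\gamma}.
\end{equation}
The upper bound gives $\phi_j\le d^\delta e^{qj}$. The lower bound gives $T\phi_j(v)\ge1-\delta$ unless $v\in O_j$ or $W\,T\one_{O_j}(v)>\gamma$. By Markov's inequality, these exceptions have measure at most $(1+W/\gamma)\mu(O_j)\le d^{-2}$. So \eqref{eq:greedy} holds.

By \eqref{eq:sandwich}, each $v\in X_j$ is adjacent to $x_{j+1}$ with conditional probability at most $q'$. To form $Y_{j+1}$, delete from $Y_j$ the neighbours of $x_{j+1}$ that lie in $X_j$. Also delete vertices by independent coin flips, with biases chosen so that every vertex of $Y_j$ is deleted with total conditional probability exactly $q'$. Then $X_{j+1}$ is a subset of $X_j$ containing no neighbour of $x_{j+1}$, so the output is edge-free. Moreover, $w_j(v)$ is a martingale for each $v$.

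It remains to bound the probability of aborting. Since $\phi_j\le2W$, two vertices $u,v$ are both adjacent to $x_{j+1}$ with conditional probability at most $2W\codeg(u,v)/N$. The conditional covariance of $w_{j+1}(u)$ and $w_{j+1}(v)$ is therefore at most $2W^3\codeg(u,v)/N$. This also holds for $u=v$, with $\codeg(u,u)=D$, since $q'\le2q$. Now $\sum_{u,v}\codeg(u,v)^2=\kappa ND^3$, so
\[\ex\|Tw_t-1\|^2\le\frac t{ND^2}\sum_{u,v}\codeg(u,v)\cdot\frac{2W^3\codeg(u,v)}N=2W^3qt\kappa=o(d^{-4}).\]
Doob's maximal inequality, applied to each martingale $Tw_j(v)$, gives $\ex\mu(O_t)=o(d^{-4})$. Applied to $\mu(w_j)=\mu(Tw_j)$, it shows that a.a.s.\ $|\mu(w_j)-1|\le\gamma/2$ for all $j$. So a.a.s.\ the process does not abort.
\end{proof}

\section{Concluding remarks}

By Proposition~\ref{prop:GHO}, the formula in Theorem~\ref{thm:size} also holds for $k=\Theta(n)$, $k\le n/2$, whenever $pD\to0$ or $pD\to\infty$. For $k\gg\sqrt n$ and $pN\to\infty$, the only case left is therefore $k=\Theta(n)$ with $pD=\Theta(1)$. We do not determine $i(\hknp)$ there. Theorem~\ref{thm:size} implies only that the relative error of the formula is small when $k/n$ is a small constant. It would be interesting to know whether, for each fixed $d$ and every sufficiently small fixed value of $k/n$, the ratio $i(\hknp)/(pN)$ at $p=d/D$ converges to exactly $\varrho(d)$. We have not treated $k=O(\sqrt n)$, for which see \cite{BBM,HK1}.

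Our proofs locate the transition only to within a factor $1+o(1)$. A natural guess is that it takes place in a much narrower window around the solution of $\varrho(pD)=k/n$, at least when $k\gg\sqrt{n\ln n}$.

\begin{thebibliography}{99}

\bibitem{ALWZ} R. Alweiss, S. Lovett, K. Wu and J. Zhang, \emph{Improved bounds for the sunflower lemma}, Ann. of Math. 194 (2021), 795--815.

\bibitem{BBM} J. Balogh, T. Bohman and D. Mubayi, \emph{Erd\H{o}s--Ko--Rado in random hypergraphs}, Combin. Probab. Comput. 18 (2009), 629--646.

\bibitem{BDDLS} J. Balogh, S. Das, M. Delcourt, H. Liu and M. Sharifzadeh, \emph{Intersecting families of discrete structures are typically trivial}, J. Combin. Theory Ser. A 132 (2015), 224--245.

\bibitem{BGT} M. Bayati, D. Gamarnik and P. Tetali, \emph{Combinatorial approach to the interpolation method and scaling limits in sparse random graphs}, Ann. Probab. 41 (2013), 4080--4115.

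\bibitem{DT} S. Das and T. Tran, \emph{Removal and stability for Erd\H{o}s--Ko--Rado}, SIAM J. Discrete Math. 30 (2016), 1102--1114.

\bibitem{EKR} P. Erd\H{o}s, C. Ko and R. Rado, \emph{Intersection theorems for systems of finite sets}, Quart. J. Math. Oxford Ser. (2) 12 (1961), 313--320.

\bibitem{FKNP} K. Frankston, J. Kahn, B. Narayanan and J. Park, \emph{Thresholds versus fractional expectation-thresholds}, Ann. of Math. 194 (2021), 475--495.

\bibitem{Freedman} D. A. Freedman, \emph{On tail probabilities for martingales}, Ann. Probab. 3 (1975), 100--118.

\bibitem{Frieze} A. M. Frieze, \emph{On the independence number of random graphs}, Discrete Math. 81 (1990), 171--175.

\bibitem{GHO} M. M. Gauy, H. H\`an and I. C. Oliveira, \emph{Erd\H{o}s--Ko--Rado for random hypergraphs: asymptotics and stability}, Combin. Probab. Comput. 26 (2017), 406--422.

\bibitem{HK1} A. Hamm and J. Kahn, \emph{On Erd\H{o}s--Ko--Rado for random hypergraphs I}, Combin. Probab. Comput. 28 (2019), 881--916.

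\bibitem{HK2} A. Hamm and J. Kahn, \emph{On Erd\H{o}s--Ko--Rado for random hypergraphs II}, Combin. Probab. Comput. 28 (2019), 61--80.

\bibitem{Hoeffding} W. Hoeffding, \emph{Probability inequalities for sums of bounded random variables}, J. Amer. Statist. Assoc. 58 (1963), 13--30.

\bibitem{KW} D. J. Kleitman and K. J. Winston, \emph{On the number of graphs without $4$-cycles}, Discrete Math. 41 (1982), 167--172.

\bibitem{KS} G. Kozma and W. Samotij, \emph{Lower tails via relative entropy}, Ann. Probab. 51 (2023), 665--698.

\bibitem{LT} M. Ledoux and M. Talagrand, \emph{Probability in Banach Spaces}, Springer, 1991.

\bibitem{Lovasz} L. Lov\'asz, \emph{On the Shannon capacity of a graph}, IEEE Trans. Inform. Theory 25 (1979), 1--7.

\bibitem{Morris} R. Morris, \emph{Some recent results in Ramsey theory}, arXiv:2601.05221.

\bibitem{MNSZ} E. Mossel, J. Niles-Weed, N. Sun and I. Zadik, \emph{A second moment proof of the spread lemma}, arXiv:2209.11347.

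\bibitem{Shearer} J. B. Shearer, \emph{A note on the independence number of triangle-free graphs}, Discrete Math. 46 (1983), 83--87.

\end{thebibliography}

\end{document}
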